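\documentclass[aps,preprint,showkeys]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Exact innermost stable circular orbit and maximal binding energy of the Kerr-MOG black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the innermost stable circular orbit (ISCO) of the Kerr black hole in modified gravity (MOG), including the repulsive vector force that this theory exerts on matter. We prove that there is exactly one innermost stable orbit at each inclination. In the equatorial plane we give its radius, energy and angular momentum, together with the spin, as functions of one parameter that involve only square roots. The radius increases strictly with the MOG parameter $\alpha$ and with the inclination, and decreases strictly with prograde spin. The binding energy $\eta$ behaves in the opposite way. For every spin and inclination we find $1<r/[(1+\alpha)M]<9$ and $1-5/(3\sqrt3)<(1+\alpha)\eta<1-1/\sqrt3$, and we obtain the exact supremum of $\eta$ for each $\alpha$. The efficiency of thin-disk accretion therefore bounds $\alpha$ without any knowledge of the spin.
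\end{abstract}

\keywords{Modified gravity, Black hole, Innermost stable circular orbit, Binding energy}

\maketitle

\section{INTRODUCTION}

General relativity passes every test in the solar system, but it accounts for the dynamics of galaxies and clusters only with the help of dark matter \cite{Zwicky,Rubin}. This has motivated changes to the law of gravity, among them modified Newtonian dynamics \cite{Milgrom} and Moffat's scalar-tensor-vector gravity, or MOG \cite{Moffat06}. In MOG the gravitational constant is raised to $G=G_N(1+\alpha)$, and at short distances a repulsive vector force offsets the extra attraction. The rotating black hole of the theory is the Kerr-MOG solution \cite{Moffat15}.

One of the main probes of such a black hole is its innermost stable circular orbit (ISCO). The ISCO is the inner edge of a thin accretion disk, and its binding energy per unit mass, $\eta=1-E$, is the efficiency of the disk \cite{NT}. For the Kerr black hole it is known exactly \cite{BPT}. As the spin goes from extremal counter-rotation to extremal co-rotation, the radius falls from $9M$ to $M$ and $\eta$ rises from $1-5/(3\sqrt3)$ to $1-1/\sqrt3$.

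Lee and Han \cite{LeeHan} computed the Kerr-MOG ISCO numerically for equatorial geodesics. Their plots show a radius that falls with the spin, grows with $\alpha$, and exceeds the Kerr value. These geodesics are those of a Kerr-Newman metric \cite{DK}. Later work has treated inclined geodesics \cite{Spherical} and fitted disk spectra built on the numerical geodesic ISCO \cite{Liu}. For zero spin, the geodesic ISCO is known in closed form and is known to lie outside the Schwarzschild one \cite{Rojas}.

Massive particles in MOG, however, do not follow geodesics. P\'erez, Lopez Armengol and Romero \cite{Perez} included the vector force, located the ISCO numerically for selected parameters, and found colder and fainter disks. The problem is a special case of the motion of a charged particle in the Kerr-Newman spacetime \cite{Carter,HX}. For that problem Schroven and Grunau \cite{SG} obtained an implicit ISCO equation, too long to display, and studied its plots. They also found the condition under which the ISCO of an extremal black hole lies at the horizon radius. We know of no explicit solution with both spin and vector force, and of no proof of the trends seen numerically in that case.

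In this paper, we solve the problem with the vector force included. We prove that the innermost stable orbit is unique at every inclination (Sec.~\ref{sec:energy}) and obtain the equatorial ISCO in closed parametric form (Sec.~\ref{sec:isco}). We then prove its monotonicity in spin, inclination and $\alpha$, and derive sharp bounds on its radius and binding energy (Sec.~\ref{sec:dep}). The three geodesic trends of Ref.~\cite{LeeHan} quoted above are proved as well.

\section{FIELD EQUATIONS OF MOG AND MOTION IN THE KERR-MOG METRIC}

We set $G_N=c=1$ and take $\alpha\ge0$. As in Refs.~\cite{Moffat15,LeeHan,Perez}, $G$ is constant and the mass of the vector field $\phi_\mu$ is neglected. With $B_{\mu\nu}=\partial_\mu\phi_\nu-\partial_\nu\phi_\mu$, the field equations are
\begin{equation}
G_{\mu\nu}=2G\Big(B_{\mu\sigma}B_\nu{}^{\sigma}-\tfrac14 g_{\mu\nu}B_{\sigma\lambda}B^{\sigma\lambda}\Big),\qquad \nabla_\nu B^{\mu\nu}=0 .
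\end{equation}
The Kerr-MOG solution is
\begin{equation}
\begin{split}
ds^2&=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\sin^2\theta}{\rho^2}\big[(r^2+a^2)d\varphi-a\,dt\big]^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2,\\
\phi_\mu dx^\mu&=-\frac{\sqrt\alpha\,Mr}{\rho^2}(dt-a\sin^2\theta\,d\varphi),
\end{split}
\end{equation}
where $\rho^2=r^2+a^2\cos^2\theta$ and
\begin{equation}
\Delta=r^2-2M_\alpha r+a^2+\beta^2,\qquad M_\alpha=(1+\alpha)M,\qquad \beta^2=\alpha(1+\alpha)M^2 .
\end{equation}
We assume $0\le a<a_{\max}=\sqrt{M_\alpha^2-\beta^2}=\sqrt{1+\alpha}\,M$. With
\begin{equation}
y=r-M_\alpha,\qquad \sigma=\sqrt{a_{\max}^2-a^2}>0,
\end{equation}
we have $\Delta=y^2-\sigma^2$, and the event horizon is at $r_+=M_\alpha+\sigma$.

A particle of mass $m$ carries the vector charge $\sqrt\alpha\,m$ and obeys $\dot x^\nu\nabla_\nu\dot x^\mu=\sqrt\alpha\,B^\mu{}_\nu\dot x^\nu$ \cite{Moffat15,Perez}. Carter's separation \cite{Carter} gives
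\begin{align}
\rho^4\dot r^2&=P^2-\Delta(r^2+K),\qquad P=(r^2+a^2)E-aL-\kappa r,\label{radial}\\
\rho^4\dot\theta^2&=K-a^2\cos^2\theta-\frac{(L-aE\sin^2\theta)^2}{\sin^2\theta}.\label{polar}
\end{align}
Here $E$ and $L$ are the conserved energy and angular momentum per unit mass, $K$ is Carter's constant, and $P>0$ for future-directed motion outside the horizon. The strength of the vector force is
\begin{equation}
\kappa=\alpha M\quad\text{(MOG)},\qquad\qquad \kappa=0\quad\text{(geodesics)}.
\end{equation}
At large $r$ the attraction is that of a mass $M_\alpha-\kappa$. In MOG, therefore, $M$ is the mass measured by Kepler's law.

Unless we specify one of these two cases, we use only $0\le\kappa<M_\alpha$. Such statements also hold for like-charged particles around a Kerr-Newman black hole of mass $M_\alpha$ and charge $\beta$.

\section{ENERGY OF CIRCULAR AND SPHERICAL ORBITS}\label{sec:energy}

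\subsection{Effective potential}

As is usual for the Kerr metric \cite{SW}, we define the inclination $\iota\in[0,\pi]$ by the polar turning point. Thus $|\cos\iota|$ is the infimum of $\sin\theta$ on the orbit. We choose the sign of $\cos\iota$ so that
\begin{equation}
j=\frac{L}{\cos\iota}-aE\cos\iota\ge0 .
\end{equation}
For orbits through the poles, $\iota=\pi/2$, $L=0$ and $j^2=K-a^2$. In the equatorial plane $j=|L-aE|$, which is the variable of Refs.~\cite{Chandra,LeeHan} up to sign. Put
\begin{equation}
b=a\cos\iota,\qquad z=a\sin\iota,\qquad \Sigma=r^2+z^2 .
\end{equation}
Then $K=z^2+j^2$ and $P=\Sigma E-\kappa r-bj$. Equation~\eqref{radial} becomes $\rho^4\dot r^2=\Sigma(P+W)(E-V)$, where
\begin{equation}\label{V}
V(r,j)=\frac{\kappa r+bj+W}{\Sigma},\qquad W=DS,\qquad D=\sqrt\Delta,\qquad S=\sqrt{r^2+K}.
\end{equation}

A prime denotes $\partial/\partial r$ at fixed $j$. An orbit of constant radius has $V=E$ and $V'=0$. It is called spherical, or circular if $\iota=0,\pi$. It is stable if $V''>0$ and marginally stable if $V''=0$.

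\subsection{Inequalities}

For $r>r_+$ we have $0<D<y<r\le S$. Define
\begin{equation}
v=\frac DS\in(0,1),\qquad N=yS^2-rD^2=y(M_\alpha r+K)+\sigma^2r>0 .
\end{equation}
Differentiation gives
\begin{equation}
v'=\frac{N}{DS^3}=\frac yD\,\frac{M_\alpha r+K}{S^3}+\frac rD\,\frac{\sigma^2}{S^3}.
\end{equation}
The four fractions on the right are positive and have negative derivatives. Indeed, $(y/D)'=-\sigma^2/D^3$ and $(r/D)'=(D^2-ry)/D^3$, while the derivative of $(M_\alpha r+K)/S^3$ is $-[2M_\alpha r^2+K(3r-M_\alpha)]/S^5$. Hence
\begin{equation}\label{vconc}
v'>0,\qquad v''<0 .
\end{equation}

The function $w=y/v-r$ is positive, tends to zero at infinity, and has
\begin{equation}
w''=\frac{Ky}{DS^3}+\frac{\sigma^2(2N+yS^2)}{D^5S}>0 .
\end{equation}
It must therefore decrease, so that
\begin{equation}\label{wconv}
w>0,\qquad w'<0,\qquad w''>0 .
\end{equation}

Next we introduce
\begin{equation}\label{Z}
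Z=S^2v'=\frac NW=\frac yv-rv>0 .
\end{equation}
The derivatives of $W$ are
\begin{equation}\label{Wder}
W'=Z+2rv,\qquad W''=v+\frac1v-\frac{Z^2}{W},\qquad W'''=3N\Big(\frac{\sigma^2}{D^5S}+\frac{K}{DS^5}\Big)>0 .
\end{equation}
Consequently the function
\begin{equation}\label{g}
g=rW''-W'=\frac1v\Big(M_\alpha-\frac{rZ^2}{S^2}\Big)
\end{equation}
has $g'=rW'''>0$. It rises from $-\infty$ at the horizon to $M_\alpha$ at infinity, so $g=\kappa$ has exactly one root $r_m(j)$.

The inequality that controls the vector force is
\begin{equation}\label{key}
r^2v'-g=\frac1v\Big(\frac{ryN}{D^2S^2}-M_\alpha\Big)>0 .
\end{equation}
It holds because $ryN/D^2>r(M_\alpha r+K)\ge M_\alpha S^2$. In particular, $r^2v'>\kappa$ for all $r\ge r_m$.

\subsection{The stable orbits}

Let
\begin{equation}
n=b+jv,
\end{equation}
so that $\partial_jV=n/\Sigma$. Spherical orbits are the zeros of
\begin{equation}\label{H}
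H=\frac{\Sigma^2V'}{2r}=\frac{\Sigma(W'+\kappa)}{2r}-\kappa r-bj-W=\frac{\Sigma Z-\kappa(r^2-z^2)}{2r}-jn .
\end{equation}
Its derivatives are
\begin{equation}\label{Hder}
H'=\frac{\Sigma(g-\kappa)}{2r^2},\qquad \partial_jH=\frac{\Sigma^2}{2r}\Big(\frac n\Sigma\Big)'=\frac{\Sigma jv'}{2r}-n .
\end{equation}
Thus $H$ decreases for $r<r_m$ and increases for $r>r_m$. It tends to $+\infty$ both at the horizon and at infinity. Using $Z=(\Sigma+j^2)v'$ and Eq.~\eqref{key}, we obtain
\begin{equation}\label{HjH}
H-j\,\partial_jH=\frac{\Sigma^2v'-\kappa(r^2-z^2)}{2r}>0\qquad(r\ge r_m).
\end{equation}

Consider the minimum $\mu(j)=H(r_m(j),j)$, whose derivative is $\partial_jH$ at $r_m$. By Eq.~\eqref{HjH}, $\mu(0)>0$ and $\mu(j)/j$ has a negative derivative. At fixed $r$,
\begin{equation}\label{largej}
\lim_{j\to\infty}\frac Hj=\frac{\Sigma y}{2rD}-D-b,
\end{equation}
and this is negative for all large $r$. Hence $\mu$ has exactly one zero $j_*>0$, and the zero is simple. We write $r_*=r_m(j_*)$, $E_*=V(r_*,j_*)$ and $\eta_*=1-E_*$. By the implicit function theorem these depend smoothly on the parameters.

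There are now three cases.
\begin{itemize}
\item For $j<j_*$, $V$ has no critical point.
\item For $j=j_*$, its only critical point is the inflection at $r_*$.
\item For $j>j_*$, it has one maximum, followed by one minimum at $r_s(j)>r_m(j)$.
\end{itemize}
At the inflection and at the minimum, Eqs.~\eqref{Hder} and \eqref{HjH} give
\begin{equation}\label{npos}
\partial_jH<0,\qquad n>\frac{\Sigma jv'}{2r}>0 .
\end{equation}
Along the stable orbits, therefore, $dr_s/dj=-\partial_jH/H'>0$ and $dE/dj=n/\Sigma>0$. As $j\to j_*$, $r_s$ tends to a zero of $H(\cdot,j_*)$, which can only be $r_*$. As $j\to\infty$, Eq.~\eqref{largej} gives $r_s\to\infty$.

These orbits have $0<E<1$, because $2rE=W'+\kappa>0$ and $V$ increases to $1$ outside the orbit. Also $n>0$ implies $j+bE>0$, so $L=(j+bE)\cos\iota$ has the sign of $\cos\iota$.

The polar motion is consistent with the prescribed $\iota$. For $\iota\neq\pi/2$, $\sin^2\theta$ times the right side of Eq.~\eqref{polar} is a convex function of $\cos^2\theta$. It vanishes at $\sin^2\iota$ and equals $-L^2$ at $1$, so the allowed region is $|\cos\theta|\le\sin\iota$. For $\iota=\pi/2$ the right side is $j^2+a^2(1-E^2)\sin^2\theta>0$.

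Finally, call an orbit bound if it stays in a compact range of $r>r_+$ for all future time. Such an orbit either oscillates between two turning points, or approaches or sits at a critical point of $V$. In each case $V$ has a critical value not exceeding $E$. All critical values are at least $E_*$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{At each inclination there is exactly one marginally stable spherical orbit. There is exactly one stable spherical orbit at each $r>r_*$, and none at $r\le r_*$. Every bound orbit of that inclination, eccentric or not, has $E\ge E_*$.}

\section{INNERMOST STABLE CIRCULAR ORBIT IN CLOSED FORM}\label{sec:isco}

\subsection{Solution of the ISCO conditions}

In the equatorial plane $z=0$ and $K=j^2$, and $b=\pm a$ is the signed spin, positive for co-rotation. We evaluate all quantities at the ISCO and put
\begin{equation}
u=\frac jr,\qquad X=r(M_\alpha-\kappa v).
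\end{equation}
The conditions $g=\kappa$ and $H=0$, and the definition \eqref{Z}, read
\begin{equation}\label{three}
Z^2=X(1+u^2),\qquad Z=\kappa+2nu,\qquad r(1-v^2)=M_\alpha+vZ .
\end{equation}
With $b=n-ruv$, the last two equations give
\begin{equation}\label{ident}
\begin{split}
\Delta-v^2S^2&=r^2(1-v^2)-2M_\alpha r+\beta^2+n^2-2nruv\\
&=n^2+\beta^2-X .
\end{split}
\end{equation}
The left side vanishes by the definition of $v$, so $X=n^2+\beta^2$. This makes the system triangular when $n$ is used as the parameter.

The first two equations of \eqref{three} now give a quadratic for $u$,
\begin{equation}
(\kappa+2nu)^2-X(1+u^2)=(3n^2-\beta^2)u^2+4\kappa nu-(X-\kappa^2)=0 .
\end{equation}
Since $r^2v'=Z/(1+u^2)=X/Z$, Eq.~\eqref{npos} says that $2nZ>uX$. This means that the quadratic has positive slope at the physical root, which selects that root.

Substituting $r=X/(M_\alpha-\kappa v)$ in the third equation of \eqref{three} gives a quadratic for $v$,
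\begin{equation}
(X-\kappa Z)v^2+2M_\alpha nu\,v-(X-M_\alpha^2)=0 .
\end{equation}
Here $X-\kappa Z>0$ by Eq.~\eqref{key}. Since $v>0$, we must have $X>M_\alpha^2$, that is, $n>a_{\max}$, and $v$ is the only positive root. The energy follows from $2rE=W'+\kappa$. We obtain the following solution.

\medskip\noindent\textbf{Result 2.} \emph{For a parameter $n>a_{\max}$, put}
\begin{equation}\label{uv}
\begin{split}
X&=n^2+\beta^2,\qquad u=\frac{X-\kappa^2}{2\kappa n+\sqrt{X(3n^2-\beta^2+\kappa^2)}},\qquad Z=\kappa+2nu,\\
v&=\frac{n^2-a_{\max}^2}{M_\alpha nu+\sqrt{M_\alpha^2n^2u^2+(X-\kappa Z)(n^2-a_{\max}^2)}} .
\end{split}
\end{equation}
\emph{Every equatorial ISCO is given, for exactly one $n$, by}
\begin{equation}\label{sol}
r_*=\frac{X}{M_\alpha-\kappa v},\qquad b=n-r_*uv,\qquad E_*=v+\frac{\kappa+nu}{r_*},\qquad |L_*|=r_*u+bE_* .
\end{equation}

Conversely, suppose that these formulas give positive $u$, $v$ and $r$ for some $n$, and take $a=|b|$. Then Eqs.~\eqref{three} hold, so $y=v(Z+rv)>0$, and Eq.~\eqref{ident} gives $\Delta=v^2S^2>0$. It follows that
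\begin{equation}\label{sigma}
a_{\max}^2-b^2=y^2-\Delta=v^2\Big[(Z+rv)^2-\frac{r^2Z^2}{X}\Big].
\end{equation}
If this is positive, the black hole is subextremal, $r>r_+$ and $v=D/S$. The conditions $g=\kappa$ and $H=0$ then hold, and by Result~1 the orbit is the ISCO.

Table~\ref{tab} lists direct substitutions in Eqs.~\eqref{uv} and \eqref{sol}. The first row is the Schwarzschild ISCO, and the second is the extremal counter-rotating Kerr limit. The third reproduces the radius in Fig.~1 of Ref.~\cite{LeeHan}, and the fourth reproduces the radius $16.44M$ of Ref.~\cite{Perez}. The third and fifth rows describe the same black hole. The vector force changes its ISCO radius by about three percent, but lowers the binding energy about ninefold.

\begin{table}[h]
\caption{Values of the exact solution, with $M=1$. Decimals are rounded.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\alpha$ & $\kappa$ & $n$ & $b$ & $r_*$ & $E_*$\\ \hline
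$0$ & $0$ & $\sqrt6$ & $0$ & $6$ & $2\sqrt2/3$\\
$0$ & $0$ & $3$ & $-1$ & $9$ & $5/(3\sqrt3)$\\
$9$ & $0$ & $\sqrt{296.72}$ & $0.95$ & $38.672$ & $0.915$\\
$2.45$ & $2.45$ & $4.312$ & $0.00$ & $16.44$ & $0.979$\\
$9$ & $9$ & $6.66$ & $0.95$ & $37.4$ & $0.991$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Extremal limit in MOG}

Now let $\kappa=\alpha M$, and define
\begin{equation}\label{h}
\delta=\frac1{1+\alpha},\qquad \gamma=\sqrt{2+\delta},\qquad h(\alpha)=\frac{1+\gamma}{3+2\gamma},\qquad \chi=\frac{a}{a_{\max}} .
\end{equation}
In units $M_\alpha=1$ we have $\kappa=\beta^2=1-\delta$ and $a_{\max}=\sqrt\delta$. As $n$ decreases to $\sqrt\delta$, Eqs.~\eqref{uv} and \eqref{sol} give $X\to1$, $v\to0^+$, $r\to1$ and $b\to\sqrt\delta$. Using $\delta=\gamma^2-2$, we also find
\begin{equation}
nu\to\frac{\delta(2-\delta)}{2-2\delta+\gamma}=\delta\,\frac{2+\gamma}{3+2\gamma}=\delta(1-h).
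\end{equation}
The limits of $E$ and $Z$ are therefore
\begin{equation}
E_0=1-\delta h,\qquad Z_0=2E_0-\kappa=\frac{(1+\gamma)^2}{3+2\gamma}.
\end{equation}

We must check that this limit is reached through subextremal black holes. From Eq.~\eqref{three}, $r=1+vZ+O(v^2)$, and so $r^2/X=1+v(Z+\kappa)+O(v^2)$. Equation~\eqref{sigma} becomes
\begin{equation}\label{sigexp}
a_{\max}^2-b^2=2v^3Z_0(1-Z_0E_0)[1+o(1)],\qquad 1-Z_0E_0=\delta\,\frac{(\gamma+2)(\gamma^2+\gamma-1)}{(3+2\gamma)^2}>0 .
\end{equation}
Hence every $n$ slightly above $a_{\max}$ gives a true ISCO, with $b$ close to $a_{\max}$.

The map $b\mapsto n$ is continuous on $(-a_{\max},a_{\max})$. It is injective because Eq.~\eqref{sol} recovers $b$ from $n$, so it is strictly monotone. By the preceding paragraph it is decreasing, with infimum $a_{\max}$. Combining Eq.~\eqref{sigexp} with $y\simeq vZ_0$ and $\sigma^2=\delta(1-\chi^2)$, we arrive at the next result.

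\medskip\noindent\textbf{Result 3.} \emph{In MOG, as $n$ increases from $a_{\max}$, the signed spin $b(n)$ decreases strictly through the whole interval $(-a_{\max},a_{\max})$. For every $\alpha$, the co-rotating ISCO satisfies, as $\chi\to1$,}
\begin{equation}\label{ext}
\eta_*\to\frac{h(\alpha)}{1+\alpha},\qquad \frac{r_*}{M_\alpha}-1\simeq\left[\frac{(1+\gamma)^4\,(1-\chi^2)}{2(\gamma+2)(\gamma^2+\gamma-1)}\right]^{1/3}.
\end{equation}

At $\alpha=0$ this gives the Kerr results $\eta_*\to1-1/\sqrt3$ and $r_*/M-1\simeq[2(1-\chi^2)]^{1/3}$ \cite{BPT}. The limit $r_*\to M_\alpha$ agrees with the criterion of Ref.~\cite{SG}, which in our units is $(1-2\delta)/\sqrt{1-\delta}<\kappa<1$. For $\alpha>0$ the MOG value $\kappa=1-\delta$ always satisfies this criterion, whereas geodesics satisfy it only for $\alpha<1$.

\section{DEPENDENCE OF THE ISCO ON SPIN, INCLINATION AND $\alpha$}\label{sec:dep}

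\subsection{Response to a change of parameter}

We return to arbitrary inclination. The function
\begin{equation}
U=\kappa r+bj+W-E\Sigma=\Sigma(V-E)
\end{equation}
has $U=U'=U''=0$ and $U'''=W'''>0$ at the innermost stable orbit. Let $\lambda$ be any parameter, and let $f=\partial_\lambda U$ at fixed $r$, $j$ and $E$. Write $r_\lambda$, $j_\lambda$ and $E_\lambda$ for the derivatives of $r_*$, $j_*$ and $E_*$.

Differentiating the three conditions shows that $f+nj_\lambda-\Sigma E_\lambda$ and its first radial derivative vanish at $r_*$, while its second radial derivative equals $-W'''r_\lambda$. Dividing this function by $n$, we obtain
\begin{equation}\label{resp}
E_\lambda=\frac{\psi'}{\xi'},\qquad \frac{W'''}{n}\,r_\lambda=\xi''E_\lambda-\psi'',\qquad\text{where}\quad \psi=\frac fn,\quad \xi=\frac\Sigma n .
\end{equation}
By Eqs.~\eqref{vconc}, \eqref{Hder} and \eqref{npos},
\begin{equation}
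\xi'=-\frac{2r\,\partial_jH}{n^2}>0,\qquad \xi''=\frac{2(n-rn')^2+2z^2n'^2-\Sigma nn''}{n^3}>0 .
\end{equation}

Let $\mathcal C$ be the class of functions $F$ with $F>0$, $F'<0$ and $F''>0$ at $r_*$. It is closed under sums, products and positive multiples. By Eqs.~\eqref{vconc}, \eqref{wconv} and \eqref{npos}, it contains $1/v$, $1-v$, $1/n$ and $w$. Equation~\eqref{resp} gives a simple rule:
\begin{itemize}
\item If $\psi$ is a constant plus a member of $\mathcal C$, then $r_\lambda<0$ and $E_\lambda<0$.
\item If $\psi$ is a constant minus a member of $\mathcal C$, then $r_\lambda>0$ and $E_\lambda>0$.
\end{itemize}

\subsection{Monotonicity}

\emph{Inclination.} Take $\lambda=b$ at fixed $a>0$, so that $z^2=a^2-b^2$. Then $f=j-bv+2bE$, and
\begin{equation}
\psi=-\frac bj+\frac{j^2+2bjE+b^2}{j}\,\frac1n .
\end{equation}
The coefficient of $1/n$ is positive because $|E|<1$. Thus $r_*$ and $E_*$ decrease with $\cos\iota$.

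\emph{Spin.} In the equatorial plane take $\lambda=b$, with $a^2=b^2$. Then $f=j+b/v=n/v$, so $\psi=1/v\in\mathcal C$. At a fixed inclination take $\lambda=\ln a$. Then $f=bj+a^2/v+z^2(v-2E)$, and
\begin{equation}
\psi=\frac bv+\frac{z^2}{n}\left[\frac{(1-v)^2}{v}+2(1-E)\right].
\end{equation}
This belongs to $\mathcal C$ whenever $b\ge0$ and $a>0$.

\emph{MOG parameter.} Let $\kappa=\alpha M$, and take $\lambda=\alpha$ at fixed $M$, $a$ and $\iota$. Since $\partial_\alpha\Delta=-M(2y+M)$,
\begin{equation}
f=Mr-\frac{M(y+M/2)}{v}=-M\Big(w+\frac M{2v}\Big).
\end{equation}
Hence $-\psi\in\mathcal C$. These calculations prove the following.

\medskip\noindent\textbf{Result 4.} \emph{The radius $r_*$ and the energy $E_*$ increase strictly with the inclination when $a>0$. They decrease strictly with the signed spin in the equatorial plane, and with $a$ at every fixed $\iota\le\pi/2$. In MOG they increase strictly with $\alpha$ at fixed $M$, $a$ and $\iota$. In particular, for $\alpha>0$ and $a<M$, the innermost stable orbit is larger and less tightly bound than the Kerr one with the same $M$, $a$ and $\iota$.}

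\subsection{Bounds in MOG}

Results 3 and 4 already control the co-rotating side. For the counter-rotating side we vary $\alpha$ at fixed $\chi$, with $\iota=\pi$. In units $M_\alpha=1$ we have $b=-\chi\sqrt\delta$, $\sigma^2=\delta(1-\chi^2)$ and $\kappa=1-\delta$. For $\lambda=\ln\delta$,
\begin{equation}
f=-\delta r+\frac{bj}2-\frac{\sigma^2}{2v}.
\end{equation}
Using $\sigma^2/v=y^2/v-W$ and $j^2v=W-r^2v$, we find
\begin{equation}
f+(1-E)r^2-U+\frac{jn}2=ry-\frac{y^2}{2v}-\frac{r^2v}2=-\frac{vw^2}2 .
\end{equation}
Divide this identity by $n$, and note that $U/n$ and its first two derivatives vanish at $r_*$. Equation~\eqref{resp} then takes the form
\begin{equation}
E_\lambda+\eta_*=\frac{\tilde\psi'}{\xi'},\qquad \frac{W'''}n\,r_\lambda=\xi''(E_\lambda+\eta_*)-\tilde\psi'',\qquad \tilde\psi=-\frac{w^2}{2(j+b/v)} .
\end{equation}

For $b\le0$, the positive function $j+b/v=n/v$ is either constant, or increasing and concave. So $-\tilde\psi\in\mathcal C$, which gives $r_\lambda>0$ and $E_\lambda+\eta_*>0$. The second inequality says that $\eta_*/\delta$ decreases with $\delta$. Thus, for the counter-rotating ISCO at fixed $\chi$, $r_*/M_\alpha$ decreases with $\alpha$ and $(1+\alpha)\eta_*$ increases with $\alpha$.

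Let $r_{\rm K}(\chi)$ and $\eta_{\rm K}(\chi)$ be the counter-rotating Kerr values for unit mass. By Result~4 and the extremal values of Ref.~\cite{BPT}, $r_{\rm K}<9$ and $\eta_{\rm K}>1-5/(3\sqrt3)$. At every inclination we therefore have
\begin{equation}
r_*(\iota)\le r_*(\pi)\le M_\alpha\,r_{\rm K}(\chi),\qquad \eta_*(\iota)\ge\eta_*(\pi)\ge\frac{\eta_{\rm K}(\chi)}{1+\alpha}.
\end{equation}
In the other direction, $r_*>r_+>M_\alpha$ and $\eta_*(\iota)\le\eta_*(0)$. Moreover, $\eta_*(0)$ increases strictly with the spin towards the limit \eqref{ext}. Together with Result~1, this gives our main bound.

\medskip\noindent\textbf{Result 5.} \emph{In MOG, for every $\alpha\ge0$, every subextremal spin and every inclination,}
\begin{equation}\label{bounds}
(1+\alpha)M<r_*<9(1+\alpha)M,\qquad \frac{1-5/(3\sqrt3)}{1+\alpha}<\eta_*<\frac{h(\alpha)}{1+\alpha},
\end{equation}
\emph{with $h$ given by Eq.~\eqref{h}. The lower bound on $r_*$ and the upper bound on $\eta_*$ are sharp for each $\alpha$. The other two constants are the best possible ones that do not depend on $\alpha$. Furthermore, $h(\alpha)/(1+\alpha)$ is the supremum of $1-E$ over all bound orbits of all subextremal Kerr-MOG black holes with parameter $\alpha$.}

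\medskip
The function $h$ varies little. It decreases from $1-1/\sqrt3\simeq0.423$ at $\alpha=0$ to $\sqrt2-1\simeq0.414$ as $\alpha\to\infty$.

Suppose that an efficiency $\eta_{\rm obs}$ is measured for a thin disk with no torque at its inner edge, so that it can be identified with $\eta_*$. Then
\begin{equation}\label{alphabound}
\alpha<\frac{1-1/\sqrt3}{\eta_{\rm obs}}-1,
\end{equation}
whatever the mass and spin. For example, $\eta_{\rm obs}=0.1$ requires $\alpha<3.23$. For $\alpha=9$ no bound orbit has a binding energy above $4.16\%$, which is less than the Schwarzschild value. The geodesic ISCO in the third row of Table~\ref{tab} has $8.5\%$, twice this limit. Neglecting the vector force can therefore give efficiencies that the theory does not allow.

\subsection{Geodesics}

It remains to prove the dependence on $\alpha$ seen in Ref.~\cite{LeeHan}. Let $\kappa=0$ in the equatorial plane. Then $X=M_\alpha r$ and $n^2=M_\alpha(y+M)$. Equations~\eqref{three} and $\Delta=v^2S^2$ reduce to the known Kerr-Newman ISCO condition \cite{DK},
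\begin{equation}
\Phi\equiv r\Delta-4(y+M)(n-b)^2=0 .
\end{equation}
At fixed $M$ we regard $\Phi$ as a function of $y$, $b$ and $M_\alpha$, with $r=y+M_\alpha$ and $\Delta=y^2-MM_\alpha+b^2$.

Recall that $n>a_{\max}>|b|$. If $b<0$, then $r\Delta>4M_\alpha(y+M)^2>4M_\alpha\Delta$, so $r>4M_\alpha$. For either sign of $b$ it follows that, on $\Phi=0$,
\begin{equation}
\begin{split}
\partial_b\Phi&=2br+8(y+M)(n-b)>0,\\
\partial_{M_\alpha}\Phi&=-Mr-4(y+M)(n-b)\Big(\frac n{M_\alpha}-\frac{n-b}r\Big)<0 .
\end{split}
\end{equation}
We have shown that $dr_*/db<0$, so the first inequality forces $\partial_y\Phi>0$. The second then gives $dy/dM_\alpha>0$, that is,
\begin{equation}
\frac{dr_*}{d\alpha}>M .
\end{equation}
The geodesic ISCO radius thus decreases with the signed spin and increases with $\alpha$. For $a<M$ and $\alpha>0$ it exceeds the Kerr radius by more than $\alpha M$.

\section{CONCLUSIONS}

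We have determined the innermost stable orbit of the Kerr-MOG black hole with the vector force of the theory included. The orbit is unique at every inclination. In the equatorial plane it is given by Eqs.~\eqref{uv} and \eqref{sol}, which also solve the ISCO problem for like-charged particles around a Kerr-Newman black hole. The solution is parametric: the radius and the spin are both explicit functions of $n$, and we have not inverted $b(n)$.

The dependence on spin and $\alpha$, previously read from plots, follows from the convexity of a few elementary functions, as does the dependence on inclination. For all parameters, the rescaled quantities $r_*/[(1+\alpha)M]$ and $(1+\alpha)\eta_*$ stay inside the ranges that they fill for the Kerr black hole. The largest possible binding energy is $h(\alpha)/(1+\alpha)$, so rapid rotation cannot make up for a large $\alpha$.

These results assume test particles, a constant $G$ and a massless vector field, as does the Kerr-MOG solution itself. Within that setting, the exact solution can supply the inner edge for disk models that include the vector force, and Eq.~\eqref{alphabound} provides a test of MOG that needs no spin measurement.

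\begin{thebibliography}{99}
\bibitem{Zwicky} F. Zwicky, Helv. Phys. Acta \textbf{6}, 110 (1933).
\bibitem{Rubin} V. C. Rubin and W. K. Ford, Astrophys. J. \textbf{159}, 379 (1970).
\bibitem{Milgrom} M. Milgrom, Astrophys. J. \textbf{270}, 365 (1983).
\bibitem{Moffat06} J. W. Moffat, JCAP \textbf{03}, 004 (2006), arXiv:gr-qc/0506021.
\bibitem{Moffat15} J. W. Moffat, Eur. Phys. J. C \textbf{75}, 175 (2015), arXiv:1412.5424.
\bibitem{NT} I. D. Novikov and K. S. Thorne, in \emph{Black Holes}, edited by C. DeWitt and B. S. DeWitt (Gordon and Breach, New York, 1973).
\bibitem{BPT} J. M. Bardeen, W. H. Press and S. A. Teukolsky, Astrophys. J. \textbf{178}, 347 (1972).
\bibitem{LeeHan} H.-C. Lee and Y.-J. Han, Eur. Phys. J. C \textbf{77}, 655 (2017), arXiv:1704.02740. The figure number refers to the April 2017 preprint.
\bibitem{DK} N. Dadhich and P. P. Kale, J. Math. Phys. \textbf{18}, 1727 (1977).
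\bibitem{Spherical} \emph{Spherical Orbital Dynamics and Relativistic Precession in Kerr-MOG Spacetime}, arXiv:2507.03443 (2025).
\bibitem{Liu} C. Liu, X.-F. Hu, Y. Mizuno and T. Zhu, arXiv:2606.08910 (2026).
\bibitem{Rojas} J. M. Rojas and M. Momennia, arXiv:2604.07597 (2026).
\bibitem{Perez} D. P\'erez, F. G. Lopez Armengol and G. E. Romero, Phys. Rev. D \textbf{95}, 104047 (2017), arXiv:1705.02713.
\bibitem{Carter} B. Carter, Phys. Rev. \textbf{174}, 1559 (1968).
\bibitem{HX} E. Hackmann and H. Xu, Phys. Rev. D \textbf{87}, 124030 (2013), arXiv:1304.2142.
\bibitem{SG} K. Schroven and S. Grunau, Phys. Rev. D \textbf{103}, 024016 (2021), arXiv:2007.08823.
\bibitem{SW} L. C. Stein and N. Warburton, Phys. Rev. D \textbf{101}, 064007 (2020), arXiv:1912.07609.
\bibitem{Chandra} S. Chandrasekhar, \emph{The Mathematical Theory of Black Holes} (Oxford University Press, 1983).
\end{thebibliography}

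\end{document}
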